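# Dividend bands are records: a short proof of the Bäuerle–Jaśkiewicz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäuerle and Jaśkiewicz proved that a band policy is optimal in the discrete-time dividend problem with recursive risk sensitive preferences. We give a short, self-contained proof. The surplus levels at which no dividend is paid are the strict records of a single real function, and from any other level one pays down to the last record. This observation does not use the Bellman equation. Together with one linear bound, it gives the finite horizon theorem, the Bellman equation, the optimality of a band policy and the convergence of policy improvement. The assumptions on the law of the increments turn out to be unnecessary for the first three.

## 1. Introduction

**Known results.** The dividend problem is due to de Finetti [7]. For risk neutral shareholders and integer surplus, the optimality of band policies goes back to Miyasawa [8] and Morrill [9]. Textbook proofs are in [12, §1.2] and [5, §9.2]. Albrecher, Bäuerle and Thonhauser [1] treat real-valued surplus. Bäuerle and Jaśkiewicz [2] treat the exponential utility of total discounted dividends, with integer surplus.

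Our subject is the main theorem of Bäuerle and Jaśkiewicz [3, Theorems 1–4], on recursive risk sensitive preferences. They assume that the increment $Z$ of the surplus has a density, that $\mathbb EZ^+<\infty$, and that $\mathbb P(Z<0)>0$. They prove that the value function is the unique solution of the Bellman equation in a natural class, and that the largest maximiser in this equation defines an optimal band policy. If the density is almost everywhere continuous, they also prove that policy improvement converges [3, Theorems 6–7].

I know of no other proof of this theorem. The general theory of recursive risk sensitive control, surveyed in [4], addresses the Bellman equation and the existence of optimal policies, but not their band structure.

**What is new.** The proof in [3] first establishes the Bellman equation. It then derives identities relating the optimal actions at different states, and finally extracts the bands one at a time using semicontinuity. We show instead that, whatever the continuation value, the largest maximiser is a band rule given by an explicit formula. The argument takes two sentences. It replaces the structural lemmas, the extraction of bands and the measurable selection theorems. The same lemma then serves for the finite horizon, the infinite horizon and policy improvement.

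The proof also strengthens the results of [3]:

- The main theorem needs none of the three assumptions on $Z$. Without a density, continuity of the value function becomes right-continuity.
- The optimal finite horizon policy also consists of band rules.
- For any density and any starting rule, policy improvement converges uniformly at a geometric rate.

**What is borrowed.** The substitution $u=x-a$ and the closing estimate in the proof of part (c) below appear in [3]. Inequality (3) is Blackwell's discounting property [6]. Comparing policy iteration with value iteration is standard [10, §6.4]. The use of records is in the spirit of Riesz's rising sun lemma [11]. No result from these sources is assumed.

## 2. The model and the theorem

Fix $\beta\in(0,1)$, $\gamma>0$ and a real random variable $Z$. Write $\mathbb R_+=[0,\infty)$. For a random variable $Y$ with values in $\mathbb R_+$, put
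$$\rho(Y)=-\frac1\gamma\ln \mathbb E e^{-\gamma Y}.$$
This is finite and nonnegative, because $0<\mathbb Ee^{-\gamma Y}\le1$. The functional $\rho$ is monotone, with $\rho(0)=0$ and $\rho(Y+c)=\rho(Y)+c$ for constants $c\ge 0$.

A company with surplus $x\ge0$ pays a dividend $a\in[0,x]$ and moves to $x-a+Z$, with an independent copy of $Z$ in each period. A negative surplus means ruin and is absorbing. A *policy* $\pi=(\pi_k)_{k\ge1}$ consists of Borel functions of the histories $\eta_k=(x_1,a_1,\dots,x_k)$, with $0\le\pi_k(\eta_k)\le x_k^+$.

For a Borel function $w\ge0$ of $\eta_{k+1}$, put
$$L_{\pi_k}w(\eta_k)=a+\beta\rho\big(w(\eta_k,a,x_k-a+Z)\big),\qquad a=\pi_k(\eta_k),$$
if $x_k\ge0$, and $L_{\pi_k}w(\eta_k)=0$ otherwise. These operators are monotone, and they preserve Borel measurability by Tonelli's theorem. Hence
$$J_N(x,\pi)=L_{\pi_1}\cdots L_{\pi_N}0\,(x)$$
is nondecreasing in $N$. As in [3], define
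$$J(x,\pi)=\sup_NJ_N(x,\pi),\qquad J_N(x)=\sup_\pi J_N(x,\pi),\qquad J(x)=\sup_\pi J(x,\pi).$$

**Band rules.** A *rule* is a Borel function $\alpha$ on $\mathbb R$ with $0\le\alpha(x)\le x^+$. The stationary policy that always uses $\alpha$ has value $J^\alpha=\lim_nL_\alpha^n0$. We call $\alpha$ the *band rule of* a set $B\subset\mathbb R_+$ if
$$\alpha(x)=x-\max\big(B\cap[0,x]\big)\qquad\text{for all }x\ge0,\tag{1}$$
where the maximum is required to exist.

Thus nothing is paid on $B$, and from $x\notin B$ one pays down to $\sup\{y\in B:y<x\}$. This is a band policy in the sense of [3, Definition 1(c)]. If $B$ is bounded, then $\xi=\max B$ exists and $\alpha(x)=x-\xi$ for all $x\ge\xi$.

**The Bellman operator.** For Borel $v:\mathbb R\to\mathbb R_+$, let
$$Gv(u)=\beta\rho\big(v(u+Z)\big)$$
be the value of retaining $u\ge0$. For $x\ge0$ we have $L_\alpha v(x)=\alpha(x)+Gv(x-\alpha(x))$. Define
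$$Tv(x)=\sup_{0\le a\le x}\{a+Gv(x-a)\}=x+\sup_{0\le u\le x}\{Gv(u)-u\}\tag{2}$$
for $x\ge 0$, and $Tv(x)=0$ for $x<0$. The function $Tv$ is nondecreasing, hence Borel. Let $\alpha_v(x)$ be the largest maximising $a$ in (2), when it exists, and let $\alpha_v(x)=0$ for $x<0$.

For $S=T$ or $S=L_\alpha$, and a constant $c\ge0$, the properties of $\rho$ give
$$v\le w+c\quad\Longrightarrow\quad Sv\le Sw+\beta c.\tag{3}$$

Finally, put
$$b=\frac{\beta\rho(Z^+)}{1-\beta},\qquad K=\frac b{1-\beta}.$$

**Theorem.** *Suppose that $Z$ has a density $g$.*

**(a) Finite horizon.** *For $1\le k\le N$ and every history $\eta_k$,*
$$\sup_\pi L_{\pi_k}\cdots L_{\pi_N}0\,(\eta_k)=T^{N-k+1}0\,(x_k).$$
*In particular, $J_N=T^N0$. For each $N$, one policy consisting of band rules attains all these suprema.*

**(b) Bellman equation.** *We have $J=TJ$ and*
$$J_N\le J\le J_N+\beta^{N-1}b\qquad(N\ge1).\tag{4}$$
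*On $\mathbb R_+$, the functions $J_N(x)-x$ and $J(x)-x$ are continuous and nondecreasing, with values in $[0,b]$. If $v\ge0$ is Borel and $v(x)-x^+$ is bounded, then $T^nv\to J$ uniformly. So $J$ is the only fixed point of $T$ among such functions.*

**(c) An optimal band policy.** *The largest maximiser $\alpha^*=\alpha_J$ exists and is the band rule of a subset of $[0,K]$. It is optimal: $J^{\alpha^*}=J$.*

**(d) Policy improvement.** *Let $\delta_0$ be any rule, and let $\delta_{k+1}=\alpha_w$ with $w=J^{\delta_k}$. Then $J^{\delta_k}$ is nondecreasing in $k$. For $k\ge1$, $\delta_k$ is the band rule of a subset of $[0,K]$, and*
$$0\le J-J^{\delta_k}\le\beta^{k-1}b.$$
*If $\delta_{k+1}=\delta_k$, then $\delta_k$ is optimal.*

The bounds in [3] use $\bar b=\beta\,\mathbb EZ^+/(1-\beta)$ in place of $b$. Jensen's inequality gives $b\le\bar b$, so the theorem contains Theorems 1–4, 6 and 7 of [3]. Their Theorem 5 says that $J'$ exists and is at least $1$ almost everywhere on $\mathbb R_+$. This follows from (b), without smoothness of $g$, because a monotone function is differentiable almost everywhere.

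## 3. The proof

Let $\mathcal V$ be the set of Borel functions $v$ on $\mathbb R$ with $0\le v(x)\le x^++b$.

**Lemma.** *Let $v\in\mathcal V$ and $h(u)=Gv(u)-u$. Let*
$$B=\{u\ge0:\ h(u)>h(y)\text{ for all }y\in[0,u)\}$$
*be the set of strict records of $h$. Then:*

1. *$\alpha_v$ exists and is the band rule of $B$.*
2. *On $\mathbb R_+$, $Tv(x)-x$ is continuous and nondecreasing, with values in $[0,b]$. In particular, $Tv\in\mathcal V$.*
3. *$B\subset[0,K]$ and $Tv\le\alpha_v+K$.*

*Proof.* We have
$$\mathbb Ee^{-\gamma v(u+Z)}=\int e^{-\gamma v(y)}g(y-u)\,dy .$$
Since $0<e^{-\gamma v}\le1$ and translation is continuous in $L^1$, the function $h$ is continuous. Let $r(x)$ be the leftmost point at which $h$ attains its maximum on $[0,x]$. By (2), $\alpha_v(x)=x-r(x)$.

Because $r(x)$ is the leftmost maximum point, it is a strict record. Because it is a maximum point, there is no strict record in $(r(x),x]$. Therefore
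$$r(x)=\max\big(B\cap[0,x]\big).$$
This is (1). It also shows that $r$ is nondecreasing, so $\alpha_v$ is Borel. Part 1 is proved.

For $u\ge0$ we have $v(u+Z)\le u+Z^++b$, and so
$$0\le Gv(u)\le\beta\big(u+\rho(Z^+)+b\big)=\beta u+b.\tag{5}$$
Thus $h(0)\ge0$ and $h\le b$. Since $Tv(x)-x=\max_{[0,x]}h$, part 2 follows.

If $u\in B$, then $h(u)\ge h(0)\ge0$, so $u\le Gv(u)\le\beta u+b$. Hence $u\le K$ and $Gv(u)\le\beta K+b=K$. Taking $u=r(x)$ gives
$$Tv(x)=\alpha_v(x)+Gv(r(x))\le\alpha_v(x)+K.$$
For $x<0$ the inequality in part 3 is trivial. ∎

**Proof of (a).** By the lemma, $v_n=T^n0$ lies in $\mathcal V$ for every $n\ge0$. Regard any $v\in\mathcal V$ as a function of the last state of a history. Then $L_{\pi_k}v\le Tv$, with equality if $\pi_k=\alpha_v$. Backward induction on $k$ gives
$$L_{\pi_k}\cdots L_{\pi_N}0\le v_{N-k+1},$$
with equality for the band rules $\pi_j=\alpha_{v_{N-j}}$, $1\le j\le N$. ∎

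**Proof of (b).** Exchanging the suprema over $\pi$ and $N$ shows that $J_N\uparrow J$. Since $J_1(x)=x^+$ and $J_m\in\mathcal V$, we have $J_m\le J_1+b$. Apply (3) $N-1$ times and let $m\to\infty$ to obtain (4).

So $J_N\to J$ uniformly, and $J$ inherits from the $J_N$ the properties in part 2 of the lemma. Applying $T$ to (4) gives
$$J_{N+1}\le TJ\le J_{N+1}+\beta^Nb,$$
and therefore $TJ=J$. Finally, (3) gives $\|T^nv-J\|_\infty\le\beta^n\|v-J\|_\infty$. ∎

**Proof of (c).** The lemma with $v=J$ gives the band structure. Put $L=L_{\alpha^*}$, so that $LJ=TJ=J$ and $L0=\alpha^*$. Part 3 of the lemma says that $J\le L0+K$. By (3),
$$J=L^nJ\le L^{n+1}0+\beta^nK .$$
Letting $n\to\infty$ gives $J\le J^{\alpha^*}$. The reverse inequality holds by the definition of $J$. ∎

This completes the proof of the main theorem of [3]. The same estimate handles policy improvement.

**Proof of (d).** The function $w=J^{\delta_k}$ is Borel and $0\le w\le J$, so the lemma applies to it. Dominated convergence in $w=\lim_nL_{\delta_k}^n0$ gives $w=L_{\delta_k}w\le Tw$. With $L=L_{\delta_{k+1}}$, we therefore have $w\le Lw=Tw\le L0+K$. By (3),
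$$w\le Tw\le L^{n+1}w\le L^{n+1}0+\beta^nK .$$
Letting $n\to\infty$ gives $J^{\delta_k}\le TJ^{\delta_k}\le J^{\delta_{k+1}}$. By induction, $J_k=T^k0\le J^{\delta_k}\le J$, and (4) gives the rate. If $\delta_{k+1}=\delta_k$, the sequence is constant from $k$ on, so $J^{\delta_k}=J$. ∎

## 4. Removing the density

**Proposition.** *For an arbitrary real random variable $Z$, parts (a)–(c) of the theorem hold with "continuous" replaced by "right-continuous".*

*Proof.* The density was used only to show that $h$ is continuous. Replace $\mathcal V$ by its subset $\mathcal V'$ of nondecreasing right-continuous functions. This set contains $0$ and is closed under uniform limits.

For $v\in\mathcal V'$, the function $Gv$ is nondecreasing, and it is right-continuous by dominated convergence. Hence $h$ is right-continuous and upper semicontinuous. Its maximum points on $[0,x]$ form a nonempty compact set, so $r(x)$ exists. Right-continuity of $h$ implies that $x\mapsto\max_{[0,x]}h$ is right-continuous, so $Tv\in\mathcal V'$. The rest of the lemma and the proofs of (a)–(c) are unchanged. ∎

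## 5. Comparison with the original proof

| Step | In [3] | Here |
|---|---|---|
| Band structure and top barrier | Lemmas 4 and 5, a comparison of maximisers at pairs of states, then successive extraction of bands (Theorem 3) | The leftmost maximum point is the last strict record |
| Existence and regularity of maximisers and maxima | Proposition 2.4.8, Remark 2.4.9 and Theorem 2.4.10 of [5] | The running maximum of one function, whose leftmost maximiser is monotone |
| Linear bounds | Separate estimates in §2, Lemmas 1 and 5, and Theorems 2 and 6 | Inequality (5) |
| Bellman equation | An auxiliary operator on a second function space, and Banach's theorem | The sandwich (4) |
| Optimality | A discounting estimate, based on Lemma 5 | The same estimate, based on part 3 of the lemma |
| Policy improvement | The structural arguments repeated, and the fixed point theorem extended to a larger space | The same lemma, and $J_k\le J^{\delta_k}\le J$ |

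Beyond elementary facts about continuous functions, Sections 2 and 3 prove the theorem using only Tonelli's theorem, dominated convergence and the continuity of translation in $L^1$.

## References

1. H. Albrecher, N. Bäuerle and S. Thonhauser, Optimal dividend-payout in random discrete time, *Statistics & Risk Modeling* 28 (2011), 251–276.
2. N. Bäuerle and A. Jaśkiewicz, Risk-sensitive dividend problems, *European J. Oper. Res.* 242 (2015), 161–171. arXiv:1306.4442.
3. N. Bäuerle and A. Jaśkiewicz, Optimal dividend payout model with risk sensitive preferences, *Insurance Math. Econom.* 73 (2017), 82–93. arXiv:1605.09614. Numbering follows the arXiv version.
4. N. Bäuerle and A. Jaśkiewicz, Markov decision processes with risk-sensitive criteria: an overview. arXiv:2311.06896.
5. N. Bäuerle and U. Rieder, *Markov Decision Processes with Applications to Finance*, Springer, 2011.
6. D. Blackwell, Discounted dynamic programming, *Ann. Math. Statist.* 36 (1965), 226–235.
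7. B. de Finetti, Su un'impostazione alternativa della teoria collettiva del rischio, *Transactions of the XVth International Congress of Actuaries* 2 (1957), 433–443.
8. K. Miyasawa, An economic survival game, *J. Oper. Res. Soc. Japan* 4 (1962), 95–113.
9. J. E. Morrill, One-person games of economic survival, *Naval Res. Logist. Quart.* 13 (1966), 49–69.
10. M. L. Puterman, *Markov Decision Processes: Discrete Stochastic Dynamic Programming*, Wiley, 1994.
11. F. Riesz, Sur un théorème de maximum de MM. Hardy et Littlewood, *J. London Math. Soc.* 7 (1932), 10–13.
12. H. Schmidli, *Stochastic Control in Insurance*, Springer, 2008.
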